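\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ep{\varepsilon}
\def\D{\Delta}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\Sing{\mathrm{Sing}}
\def\Reg{\mathrm{Reg}}
\def\htop{h_{\mathrm{top}}}
\def\dep{\operatorname{depth}}

\begin{document}

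\title[Measures of Maximal Entropy for Sinai Billiard Flows]{Non-unique Measures of Maximal Entropy for Sinai Billiard Flows in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy of finite horizon Sinai billiard flows in higher dimensions. For every $d\geq8$ and every finite $r$, we construct $d$-dimensional tables with $C^r$ scatterers of positive curvature whose flow has exactly two ergodic measures of maximal entropy, and others whose flow has uncountably many. These measures are carried by grazing orbits. The entropy of the non-grazing orbits, and the growth rate of the non-grazing closed orbits, can be an arbitrarily small fraction of the topological entropy. We also show that the topological entropy is not a lower semicontinuous function of the table.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

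\section{Introduction}

The subject of this paper is the uniqueness problem for measures of maximal entropy of Sinai billiard flows. A transitive Anosov flow has exactly one such measure. Uniqueness survives for geodesic flows on rank one manifolds of nonpositive curvature \cite{Kn,BCFT} and on higher genus surfaces without focal points \cite{CKP}. In those settings there is a singular set on which hyperbolic theory breaks down, but it carries less entropy than the whole system. Sinai billiards are the billiard counterpart of negative curvature, and their singular orbits are those that graze a scatterer.

Much is known for planar tables with finite horizon. Under a condition of sparse recurrence to grazing collisions, uniqueness was proved by Baladi and Demers \cite{BD} for the collision map, and by Baladi, Carrand and Demers \cite{BCD} for the flow. Without that condition, Carrand \cite{Car} proved existence for the map and the flow, Lima, Obata and Poletti \cite{LOP} proved uniqueness among adapted measures for the map, and Climenhaga and Day \cite{CD} proved uniqueness for the map in full. See \cite{DL} for a survey. In higher dimensions the topological entropy is finite by work of Burago, Ferleger and Kononenko \cite{BFK}. To our knowledge, it has remained open whether every Sinai billiard flow has a unique measure of maximal entropy. We show that the answer is negative.

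We first fix some terminology; details are in Section \ref{sec:dyn}. A \emph{Sinai table} $Q$ of class $C^r$ is the complement, in a flat $d$-dimensional torus, of the interiors of finitely many disjoint compact convex bodies, the \emph{scatterers}. Their boundaries are $C^r$ with positive definite second fundamental form. The table has \emph{finite horizon} if the segments contained in $Q$ have bounded length. The topological entropy of the billiard flow is
\[
\htop(Q)=\sup\{h_\mu:\ \mu\text{ is a flow invariant Borel probability measure}\},
\]
and $\mu$ is a \emph{measure of maximal entropy} if $h_\mu=\htop(Q)$. The \emph{singular set} $\Sing$ is the union of the orbits having a tangential collision. Its complement is the \emph{regular set} $\Reg$.

\begin{thmx}
Let $d\geq8$ and $3\leq r<\infty$. There is a $d$-dimensional finite horizon Sinai table of class $C^r$ whose flow has exactly two ergodic measures of maximal entropy. There is also one whose flow has uncountably many.
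\end{thmx}

All scatterers but one are balls or ellipsoids. Our second result describes these measures. In contrast with the geodesic flows above, it is the regular set that has the smaller entropy.

\begin{thmx}
Given $\alpha>0$, the tables in Theorem A can be chosen with the following properties.
\begin{enumerate}
\item All measures of maximal entropy are carried by a compact invariant set $\Lambda\subset\Sing$. None of them is a weak$^*$ limit of invariant measures carried by $\Reg$.
\item Every invariant measure with $\mu(\Reg)=1$ satisfies $h_\mu\leq\alpha\,\htop(Q)$.
\item The number of regular closed orbits of length at most $t$ has exponential growth rate at most $\alpha\,\htop(Q)$.
\end{enumerate}
\end{thmx}

Our last result concerns the dependence of the entropy on the table.

\begin{thmx}
Let $d\geq8$, $3\leq r<\infty$ and $\alpha>0$. There are $d$-dimensional finite horizon Sinai tables $Q_k$ and $Q$ such that $Q_k\to Q$ in the $C^r$ topology, $\htop(Q)>0$, and $\htop(Q_k)\leq\alpha\,\htop(Q)$ for all $k$.
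\end{thmx}

Our separation of $\Sing$ from $\Reg$ resembles that of Chen, Kao and Park \cite{CKP}, who built on \cite{BCFT}. Their hyperbolicity index says too little at a single point. They therefore integrate it over a time window, decompose orbits according to the integrated index, and deduce a gap in pressure. Our table contains a cluster of four scatterers of very small size $\rho$, and our index records the flights that do not stay inside the cluster. It vanishes during a visit to the cluster, however long. We prove that a window proportional to the length of the visit always accumulates a definite amount of the index, unless the visit is essentially periodic. The resulting decomposition bounds the entropy of $\Reg$ by $C\log(1/\rho)$, whereas the cluster traps a horseshoe of entropy $c/\rho$.

No such estimate could hold near an ordinary horseshoe with a transverse homoclinic excursion. Here every orbit of the horseshoe grazes one fixed scatterer, whose normal tilts slightly from one tangency to the next. This forces the rays that leave after a long visit into a set of small dimension. After a typical rotation of the cluster, such rays cannot come back soon for another long visit.

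The closest earlier construction is that of B\'alint and T\'oth \cite{BT}, who used multiple tangencies to obtain exponential complexity in a multidimensional Sinai billiard. We also borrow the coding of open billiards \cite{Mor}, the length minimizing property of trajectories \cite{BFK}, the graph transform for center manifolds \cite{HPS,BC}, Ghomi's extension of convex hypersurfaces \cite{Gh}, and parameter exclusion by transversality in the spirit of \cite{PS}. We prove the versions that we need. The paper does not settle the dimensions $3\leq d\leq7$, the case of $C^\infty$ scatterers, or the analogous question for the collision map.

Sections \ref{sec:dyn} and \ref{sec:geo} collect the dynamical and geometric background. We build the cluster in Section \ref{sec:cluster} and study long visits to it in Section \ref{sec:visits}. Section \ref{sec:dec} gives the orbit decomposition. Theorems A, B and C are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

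\section{Preliminaries of dynamics}\label{sec:dyn}

In this section, we fix the notation for billiard flows and record a fact about suspension flows.

\subsection{Billiard flows}

The phase space is $Q\times S^{d-1}$, with incoming and outgoing velocities identified over $\partial Q$. It is compact and the billiard flow is continuous. A tangential collision leaves the velocity unchanged, and we count it as a collision.

We always lift trajectories to $\R^d$. We write $q_j$ for the collision points, $v_j$ for the velocity of the \emph{flight} from $q_j$ to $q_{j+1}$, and $\tau_j$ for its length. The reflection law says that
\[
p_j:=v_j-v_{j-1}
\]
is a nonnegative multiple of the outer normal of the scatterer at $q_j$. The \emph{itinerary} is the sequence of lifted scatterers that are hit.

On a finite horizon table the flow is a measurable suspension of the collision map, with roof $\tau$ bounded away from $0$ and $\infty$. Each ergodic measure $\mu$ of the flow corresponds to an ergodic measure $\hat\mu$ of the map, and Abramov's formula gives $h_\mu=h_{\hat\mu}/\int\tau\,d\hat\mu$.

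\subsection{Suspension flows}

The suspension of an irreducible subshift of finite type by a positive H\"older roof has a unique measure of maximal entropy, and its entropy map is upper semicontinuous; see \cite{BR,PP}.

\begin{lem}\label{lem:many}
If such a suspension has positive entropy, then it contains a compact invariant set of positive entropy that has uncountably many ergodic measures of maximal entropy.
\end{lem}

\begin{proof}
By a horseshoe we mean a compact invariant subset that is a H\"older suspension of a full shift on finitely many letters $0,1,\dots$. Two first return loops at a vertex generate one.

Consider a horseshoe of entropy $h$, and let $0<h'<h$. The duration of a word is defined up to a bounded error, and the sum of $e^{-h\cdot\text{duration}}$ over the words of a given length is bounded below. Hence for large $k$ there is $T\asymp k^2$ such that at least $ck^{-2}e^{hT}$ words of length $k^2$ have duration $T+O(1)$. Choose two disjoint sets of $\lfloor e^{h'T}\rfloor$ such words. Write each chosen word as $w_1\cdots w_k$ with $|w_i|=k$, and replace it by the block $0^{k+1}1w_11w_21\cdots w_k1$, whose duration is $T+O(k)$. A concatenation of blocks can be parsed in only one way. So the two sets generate disjoint horseshoes of entropy $h'+O(1/k)$.

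Fix $h_*\in(0,h)$ and iterate. We obtain a binary tree of nested horseshoes, such that those of level $n\geq 1$ are disjoint and have entropy in $(h_*,h_*+1/n)$. The intersection over $n$ of the unions of level $n$ has entropy at most $h_*$. By upper semicontinuity, the intersection along each branch carries a measure of entropy $h_*$, and hence an ergodic one.
\end{proof}

\section{Preliminaries of convex scatterers}\label{sec:geo}

\subsection{Comparing two broken lines}

When two broken lines are compared, the data of the second carry a tilde, and $\D$ denotes the difference. Since velocities are unit vectors,
\begin{equation}\label{eq:flight}
(\D q_{j+1}-\D q_j)\cdot\D v_j=\cE_j,\qquad\text{where }\ \cE_j:=\tfrac12(\tau_j+\tilde\tau_j)|\D v_j|^2 .
\end{equation}
A vector $p$ is \emph{normal} to a convex body $G$ at $q\in G$ if $p\cdot(y-q)\leq0$ for all $y\in G$. The zero vector is allowed. Two such pairs satisfy $\D q\cdot\D p\geq0$. If $\partial G$ has positive curvature and $q,\tilde q\in\partial G$, then
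\begin{equation}\label{eq:convex}
\D q\cdot\D p\geq c\,(|p|+|\tilde p|)\,|\D q|^2 ,
\end{equation}
where $c>0$ depends only on a lower bound for the principal curvatures. These are finite versions of the familiar monotonicity of the form $dq\cdot dv$ in dispersing billiards.

A \emph{$G$-path} from $q$ to $q'$ is a broken line $q,g,q'$ with $g\in G$, with velocities $v,v'$, whose \emph{kick} $k=v'-v$ is normal to $G$ at $g$. We denote the lengths of its legs by $\tau,\tau'$ and put $T=\tau+\tau'$. Thus
\begin{equation}\label{eq:path}
q'-q=Tv+\tau'k=Tv'-\tau k .
\end{equation}

\begin{lem}\label{lem:path}
A $G$-path is shortest among the paths from $q$ to $q'$ that meet $G$. If the legs of two $G$-paths have lengths in $[\frac12,2]$, then, with an absolute constant,
\[
|\D v|+|\D v'|+|\D T|+|\D(\tau k)|+|\D(\tau'k)|+|k||\D g|=O(|\D q|+|\D q'|).
\]
\end{lem}

\begin{proof}
The convex function $y\mapsto|y-q|+|q'-y|$ has gradient $-k$ at $g$. This proves the first assertion, and with it the bound on $\D T$. By \eqref{eq:flight} for the two legs, and because $\D g\cdot\D k\geq0$,
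\[
\D q'\cdot\D v'-\D q\cdot\D v\geq\tfrac12\big(|\D v|^2+|\D v'|^2\big).
\]
This bounds $\D v$, $\D v'$ and $\D k$. Then \eqref{eq:path} bounds $\D(\tau k)$ and $\D(\tau'k)$, hence also $|k||\D\tau|$. Finally, $g=q+\tau v$.
\end{proof}

\subsection{Two existence lemmas}

The first lemma is a variant of Ghomi's extension theorem \cite{Gh}.

\begin{lem}\label{lem:extend}
Let $\Sigma$ be a compact subset of a smooth surface in the open unit ball of $\R^5$, and let $n$ be a smooth normal vector field on the surface. Suppose that for each $x\in\Sigma$ the function $y\mapsto n(x)\cdot y$ on the surface has negative definite Hessian at $x$, and that $x$ is its only maximum point on $\Sigma$. Then for each $\ep>0$ there is a smooth $F:\R^5\to\R$ with uniformly positive Hessian such that $F=0$ and $\nabla F=n$ on $\Sigma$, and $\{F\leq0\}$ lies within $\ep$ of the convex hull of $\Sigma$.
\end{lem}

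\begin{proof}
Let $\pi$ be the nearest point projection to the surface, and near $\Sigma$ set
\[
F_0(y)=n(\pi y)\cdot(y-\pi y)+A|y-\pi y|^2 .
\]
On $\Sigma$ we have $F_0=0$ and $\nabla F_0=n$. The Hessian is positive on the tangent planes, so it is positive definite if $A$ is large. If $c>0$ is small and $U$ is a small compact neighborhood of $\Sigma$, then
\[
F_0(y)\geq F_0(x)+\nabla F_0(x)\cdot(y-x)+c|y-x|^2\qquad(x,y\in U).
\]
Near the diagonal this follows from the Hessian, and away from it from the strict maximum. Let $F_1(y)$, $y\in\R^5$, be the supremum of the right side over $x\in U$. Put
\[
F_2(y)=\max\{F_1(y),\ \ep^{-2}\operatorname{dist}(y,\operatorname{conv}\Sigma)^2+|y|^2-1\}.
\]
Then $F_2$ is strongly convex and equals $F_0$ near $\Sigma$. Let $\chi$ be a cutoff equal to $1$ near $\Sigma$ and supported in an open set where $F_2=F_0$. Let $F_3\geq F_2$ be a radial mollification of $F_2$. If the mollifier is fine enough, then $F=\chi F_2+(1-\chi)F_3$ has the required properties.
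\end{proof}

The second lemma provides a finite horizon table; compare \cite{HZ}.

\begin{lem}\label{lem:horizon}
There are $H>0$ and a periodic subset of $\R^d$, with mutual distances at least $2$, such that every segment of length $H$ passes within $1/4$ of this set.
\end{lem}

\begin{proof}
Take a Poisson process of intensity $1$ on $\R^d/(10H\Z)^d$ and keep the points that have no other point within distance $2$. For test points at distance at least $5$ from each other, the events of having a kept point within $1/8$ are independent and have the same positive probability. So a given segment of length $H$ stays $1/8$ away from all kept points with probability at most $e^{-cH}$. Polynomially many segments approximate all the others to within $1/8$. Take $H$ large.
\end{proof}

\section{A cluster with a grazing horseshoe}\label{sec:cluster}

In this section, we construct four disjoint scatterers in $\R^d=\R^5\times E$, where $E=\R^{d-5}$. Points are written $q=(x,z)$, and vectors $p=(p_x,p_z)$. The parameters are chosen in the order
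\[
\kappa\ \text{small},\qquad K\ \text{large},\qquad \ep\ \text{small},\qquad\delta\ \text{small},\qquad\beta\ \text{small}.
\]
Constants in $O(\cdot)$ are absolute. Constants in $O_\ep(\cdot)$ may depend on $d$, $r$ and on everything chosen before $\delta$, but not on $\delta$ or $\beta$. The symbol $o(1)$ refers to $\ep\to0$. We put $\theta=C_0\ep K$, where $C_0$ is a large absolute constant, and we take $\ep$ so small that $\theta\leq10^{-9}$ and $\theta^2\leq\ep K/20$.

\subsection{Three mirrors}

Let $e_i\in\R^2$, $i\in\Z/3$, be the unit vector at angle $2\pi i/3$, and let $e_i^\perp$ be its rotation by $\pi/2$. In $\R^5=\R^2\times\R^2\times\R$ put
\[
a_i=(e_i,0,0),\qquad b_i=(-e_i,0,1),\qquad t_i=(\kappa e_i^\perp,e_i,0),\qquad u_{ii'}=(a_{i'}-a_i)/\sqrt3 .
\]
Then $b_i\perp t_i$, $b_i\cdot u_{i,i\pm1}=\sqrt3/2$ and $t_i\cdot u_{i,i\pm1}=\pm\kappa/2$. The \emph{mirror} $O_i$ is the ellipsoid with support function $a_i\cdot p+\ep S_i(p)$, where
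\[
S_i(p)^2=(b_i\cdot p)^2+(t_i\cdot p)^2+\beta|p_x|^2+K|p_z|^2 .
\]
The point of $O_i$ with outer normal $p$ is
\begin{equation}\label{eq:mirror}
x=a_i+\ep\,\frac{(b_i\cdot p)b_i+(t_i\cdot p)t_i+\beta p_x}{S_i(p)},\qquad z=\frac{\ep K}{S_i(p)}\,p_z .
\end{equation}
On the convex set $\cP_i=\{b_i\cdot p\geq1,\ |p|\leq2,\ K|p_z|\leq1\}$ we have $1\leq S_i\leq3$ and $\nabla S_i=O(1)$. Hence for $p,\tilde p\in\cP_i$,
\begin{equation}\label{eq:mirrorlip}
\D x=O(\ep|\D p|),\qquad\D z=\frac{\ep K}{S_i(p)}\D p_z+O(\ep|\D p|).
\end{equation}
When $\beta=0$ and $p_z=0$, the point \eqref{eq:mirror} lies on the \emph{wire}
\[
\gamma_i(\sigma)=a_i+\ep(b_i\cos\sigma+t_i\sin\sigma),\qquad\tan\sigma=\frac{t_i\cdot p}{b_i\cdot p}.
\]
Near the arc $|\sigma|\leq\kappa$ we use the coordinates $x=\gamma_i(\sigma)+y$ with $y\in t_i^\perp\cong\R^4$. For $p_z=0$, equation \eqref{eq:mirror} then reads
\begin{equation}\label{eq:law}
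\sigma=A(p),\qquad y=\beta B(p),
\end{equation}
where $A$ and $B$ depend on $i$ and are smooth in $(\beta,p)$ up to $\beta=0$.

A \emph{code} is a sequence $(i_j)_{j\in\Z}$ in $\Z/3$ with $i_{j+1}\neq i_j$. A \emph{$\beta$-trajectory} with this code is a broken line in $\R^5$, with vertices $|x_j-a_{i_j}|\leq2\ep$, that satisfies \eqref{eq:mirror} with $p=p_j$ at each vertex. By \eqref{eq:mirrorlip}, this is a fixed point equation for a map that contracts the supremum norm by $O(\ep)$. So each code has exactly one $\beta$-trajectory. Its vertices depend H\"older continuously on the code, and continuously on $\beta\geq0$, uniformly in the code. For $\beta>0$ it is a billiard trajectory among the mirrors. For $\beta=0$ we call it a \emph{wire trajectory}.

A \emph{chord} is an unoriented segment whose ends lie near two different wires. We write it as $c(s,\zeta)$, where $s=(\sigma^1,\sigma^2)$ and $\zeta=(y^1,y^2)\in\R^8$ are the coordinates of its ends. Here $s$ ranges over a union $\cS$ of three squares $[-\kappa,\kappa]^2$, one for each pair of mirrors, which we place disjointly in a plane.

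At a vertex of a wire trajectory, $\tan\sigma=o(1)$ if the two neighboring mirrors differ, and $\tan\sigma=\pm\kappa/\sqrt3+o(1)$ if they coincide. If $\sigma_+\in[-\kappa,\kappa]$ is the coordinate of a neighboring vertex, then $e_i\cdot e_{i\pm1}=-1/2$ gives
\begin{equation}\label{eq:twist}
\frac{\partial A(p)}{\partial\sigma_+}=\ep\Big(-\frac16+O(\kappa)\Big)\neq0 .
\end{equation}
So a chord of a wire trajectory determines the next mirror and the next vertex at both of its ends. It therefore determines the code up to reversal.

Let $N=2(d-5)$. Let $\cK$ be the set of codes whose sequence of steps $i_{j+1}-i_j=\pm1$ is a concatenation of the blocks $(+)^N(-)$ and $(+)^{N+1}(-)$. It is an irreducible subshift of finite type with positive entropy, and it is disjoint from its reversal $\bar\cK$. Sending a code to the zeroth chord of its wire trajectory is a homeomorphism from $\cK$ onto a compact set $\cS_0$ in the interior of $\cS$. Since $\cK\cup\bar\cK$ has finite type, we can fix a closed neighborhood $\cU$ of $\cS_0$, within distance $\ep$ of it, such that
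\begin{equation}\label{eq:isolated}
\text{a wire trajectory with all chords in $\cU$ has its code in $\cK\cup\bar\cK$.}
\end{equation}
We label the first $N$ steps of each block, in a fixed order, by the vectors of an orthonormal basis of $E$ and their negatives. All other steps have label $0$. The label is a locally constant function on $\cS_0$.

\subsection{An invariant family of chords}

We next find a $C^r$ two-parameter family of chords that contains the horseshoe for $\beta>0$.

\begin{lem}\label{lem:graph}
There are a neighborhood $\cV$ of $\cS_0\times\{0\}$ in $\cS\times\R^8$ and, for small $\beta$, a map $\Phi:\R^2\to\R^8$ with $\|\Phi\|_{C^r}=O_\ep(\beta)$, with the following property. Consider a broken line in $\R^5$ made of three chords $(s_j,\zeta_j)\in\cV$, $j=-1,0,1$. Suppose that at its two middle vertices the first equation of \eqref{eq:law} holds up to a small error $e$, and the second up to an error $e'$. Then $\xi_j=\zeta_j-\Phi(s_j)$ satisfies
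\[
|\xi_0|=O_\ep\big(\beta(|\xi_{-1}|+|\xi_0|+|\xi_1|+e)+e'\big).
\]
\end{lem}

\begin{proof}
Let $(s,\zeta)$ be the middle chord, and let $(s^1,\zeta^1)$ and $(s^2,\zeta^2)$ be the chords attached to its first and second end. Near $\cS_0\times\{0\}$, the value of $s$ determines the mirrors at their far ends. By \eqref{eq:twist}, the first equation of \eqref{eq:law} determines the $\sigma$-coordinates of these far ends. So the exact equations take the form
\[
s^1=P_1(s,\zeta,\zeta^1),\qquad s^2=P_2(s,\zeta,\zeta^2),\qquad\zeta=\beta Y(s,\zeta,\zeta^1,\zeta^2),
\]
with $P_1,P_2,Y$ smooth, also in $\beta$. Under our hypotheses these hold up to errors $O_\ep(e)$, $O_\ep(e)$ and $O_\ep(\beta e+e')$. We extend $P_1,P_2,Y$ to smooth functions with compact support, without changing them on a smaller neighborhood, which defines $\cV$.

Let $\Phi$ lie in a small closed ball of $C^{r,1}(\R^2,\R^8)$. For $a=1,2$, the equation $s'=P_a(s,\Phi(s),\Phi(s'))$ is a contraction in $s'$. Its solution $s'=g_a(s)$ is bounded in $C^{r,1}$, and is Lipschitz in $\Phi$ for the supremum norm. Therefore, for small $\beta$, the operator
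\[
\Phi\longmapsto\beta\,Y(\,\cdot\,,\Phi,\Phi\circ g_1,\Phi\circ g_2)
\]
preserves the ball and contracts the supremum norm, in which the ball is complete. Its fixed point $\Phi$ has $C^{r,1}$ norm $O_\ep(\beta)$.

For the given broken line write $\xi=\zeta-\Phi(s)$ and $\xi^a=\zeta^a-\Phi(s^a)$. Then $s^a$ solves the equation defining $g_a(s)$ up to $O_\ep(|\xi|+|\xi^a|+e)$. So $s^a-g_a(s)$ and $\zeta^a-\Phi(g_a(s))$ obey the same bound. Now subtract the fixed point equation from the equation for $\zeta$.
\end{proof}

For small $\beta$, the chords of the $\beta$-trajectories with code in $\cK$ lie in $\cV$ and have $s\in\cU$. The lemma with $e=e'=0$ gives $\sup|\xi_j|=O_\ep(\beta)\sup|\xi_j|$. So all these chords have the form $c(s,\Phi(s))$ with $s\in\cU$.

\subsection{The fourth scatterer}

Let $m(s)$ be the midpoint of $c(s,0)$. The second $\R^2$-component shows that $m$ is an embedding. The surface $\Sigma=m(\cS)$ lies within $O(\ep)$ of the three points $-a_i/2$. We denote the triangle with these vertices by $\mathsf M$.

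Consider the chord from $\gamma_i(\sigma)$ to $\gamma_{i'}(\sigma')$, and let $i''$ be the third index. The vectors $\gamma_i'(\sigma)/\ep$, $\gamma_{i'}'(\sigma')/\ep$ and the direction of the chord are within $O(\kappa)$ of the independent vectors $(0,e_i,0)$, $(0,e_{i'},0)$ and $u_{ii'}$. Let $n(s)$ be the projection of $b_{i''}$ to their orthogonal complement. Then $n=b_{i''}+O(\kappa)$, so $n\cdot b_i$ and $n\cdot b_{i'}$ equal $\frac12+O(\kappa)>0$. It follows that $n\cdot\gamma_i$ and $n\cdot\gamma_{i'}$ have strict nondegenerate maxima at $\sigma$ and $\sigma'$. On the other two pieces of $\Sigma$ we have $n\cdot(y-m(s))=-\frac34+O(\kappa)<0$. Thus Lemma \ref{lem:extend} applies.

From the function that it provides, we subtract a nonnegative, $C^2$-small, compactly supported smooth function whose zero set in $\Sigma$ is exactly $m(\cU)$. We obtain a smooth function $F$ with uniformly positive Hessian such that:
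\begin{itemize}
\item $\{F\leq0\}$ lies within $O(\ep)$ of $\mathsf M$;
\item $F(m(s))\leq0$ for $s\in\cS$, with equality exactly when $s\in\cU$;
\item for $s\in\cU$, the gradient $\nabla F(m(s))$ is nonzero and orthogonal to $c(s,0)$.
\end{itemize}
We also fix a smooth map $w:\R^5\to E$, supported within $1/10$ of the vertices of $\mathsf M$, which near each point of $m(\cS_0)$ is constant and equal to the label. Neither $F$ nor $w$ depends on $\delta$ or $\beta$.

Short middle pieces of the chords $c(s,0)$ form an embedded three-manifold. By Lemma \ref{lem:graph}, there is a compactly supported diffeomorphism $\Theta$ of $\R^5$, which is $O_\ep(\beta)$-close to the identity in $C^r$, that maps these pieces affinely to the corresponding pieces of the chords $c(s,\Phi(s))$. Put $F_\beta=F\circ\Theta^{-1}$.

\begin{defn}[The cluster]
A smooth function $\psi\geq0$ on $\R^5$ is \emph{admissible} if $\|\psi\|_{C^2}\leq\delta$. The \emph{cluster} consists of $O_0,O_1,O_2$ and
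\[
G=G_\psi=\big\{(x,z):\ F_\beta(x)-\psi(x)+\delta\,\big(w(x)\cdot z+|z|^2\big)\leq0\big\}.
\]
\end{defn}

All constants below are independent of the admissible function $\psi$. The set $G$ lies in a convex region $|z|\leq O_\ep(\delta^{-1/2})$. There the Hessian of the defining function, on a vector $(X,Z)$, is at least $c|X|^2-O_\ep(\delta)|X||Z|+2\delta|Z|^2$, with $c>0$ independent of $\delta$. This is positive definite for small $\delta$. So $G$ is a $C^r$ convex body of positive curvature. The following properties are read off from the definition.
\begin{enumerate}
\item[(G1)] $G$ contains the midpoint of $c(s,\Phi(s))$ for every $s\in\cS$. If $(x,z)\in G$ and $|z|\leq3$, then $x$ is within $O(\ep)$ of $\mathsf M$. In particular, the four bodies are at distance more than $1/2$ from each other.
\item[(G2)] On $\partial G\cap\{|z|\leq3\}$, the $E$-component of the unit normal has size and Lipschitz constant $O_\ep(\delta)$. It has size $O_\ep(\delta|z|)$ where $w(x)=0$.
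\item[(G3)] If $s\in\cU$ and $\psi$ vanishes at the midpoint of $c(s,\Phi(s))$, then this chord is tangent to $G$ there.
\end{enumerate}

Let $\Lambda^+$ be the flow invariant set formed by the $\beta$-trajectories with code in $\cK$. It is a H\"older suspension of $\cK$. Let $\Lambda_\psi^+\subset\Lambda^+$ consist of the trajectories for which $\psi$ vanishes at the midpoints of all chords. Let $\Lambda_\psi$ be the disjoint union of $\Lambda^+_\psi$ and its time reversal. By (G3), $\Lambda_\psi$ consists of billiard trajectories of the cluster that graze $G$ between any two reflections.

\section{Long visits to the cluster}\label{sec:visits}

The aim of this section is to show that a trajectory which follows the horseshoe for a long time can leave it only through a very thin set.

\subsection{Transitions}

A \emph{visit} is a billiard trajectory among the four bodies, either bi-infinite or running from a first to a last collision. In this section, $q_j=(x_j,z_j)$ denotes only its collisions with mirrors. If these are $q_1,\dots,q_n$, we put $\dep(j)=\min(j-1,n-j)$. In a bi-infinite visit all depths are infinite. The collision $q_j$ is \emph{inner} if $\dep(j)\geq1$.

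The part of the visit from $q_j$ to $q_{j+1}$ is the $j$th \emph{transition}, and its depth is $\dep(j)$. It is a $G$-path if it touches $G$, and a segment otherwise. We denote its length by $T_j$ and its kick by $k_j$, with $k_j=0$ for a segment. It is a \emph{crossing} if it joins different mirrors, and a \emph{return} otherwise.

By Lemma \ref{lem:path} and (G1), a crossing from $O_i$ to $O_{i'}$ has length $\sqrt3+o(1)$ and velocities $u_{ii'}+o(1)$. A return to $O_i$ has length $\frac32+o(1)$ and hits $G$ at $a_i/4+o(1)$, where $w=0$. By \eqref{eq:path} and (G2), the $E$-components of all these velocities are $O(\ep\sqrt K)+O_\ep(\delta)$. Hence $p_j\in\cP_i$ and $|\sigma_j|<\kappa$ at every inner collision with $O_i$.

Between a crossing and a return we have $p_j=u_{i,i\pm1}-a_i+o(1)$, so $\tan\sigma_j=\pm\kappa/(2+\sqrt3)+o(1)$. This differs from the values that occur in $\cU$. Therefore
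\begin{equation}\label{eq:mixed}
\text{a crossing with inner ends and with $s$ close to $\cU$ is adjacent only to crossings.}
\end{equation}

Combining \eqref{eq:path} and \eqref{eq:mirror}, at an inner collision we have
\begin{equation}\label{eq:zexact}
\frac{S_i(p_j)}{\ep K}\,z_j=(p_j)_z=\frac{z_{j+1}-z_j-\tau_j'(k_j)_z}{T_j}-\frac{z_j-z_{j-1}+\tau_{j-1}(k_{j-1})_z}{T_{j-1}} ,
\end{equation}
where $\tau_j,\tau_j'$ are the legs of the $j$th transition. Consequently, with scalars $c_j^\pm\in[\ep K/7,\ep K]$,
\begin{equation}\label{eq:zrec}
z_j=c_j^-z_{j-1}+c_j^+z_{j+1}+O\big(|(k_{j-1})_z|+|(k_j)_z|\big).
\end{equation}

Suppose that the $j$th transition is a crossing with inner ends. Write $[x_j,x_{j+1}]=c(s_j,\zeta_j)$ and
\[
\xi_j=\zeta_j-\Phi(s_j),\qquad u_j=|\xi_j|+|z_j|+|z_{j+1}| .
\]
By (G1), the chord $c(s_j,\Phi(s_j))$ is a $G$-path with zero kick. Comparing with it in Lemma \ref{lem:path}, we obtain
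\begin{equation}\label{eq:kick}
|k_j|=O(u_j),\qquad|(k_j)_z|=O_\ep(\delta u_j).
\end{equation}
Moreover, the segment $[q_j,q_{j+1}]$ avoids the interior of $G$. Indeed, either it is the transition itself, or both of its ends lie on the outer side of the tangent hyperplane at the collision with $G$. Evaluating the defining function at its midpoint $(\bar x_j,\bar z_j)$ gives
\begin{equation}\label{eq:clear}
0\leq F(m(s_j))+O_\ep(|\xi_j|)+\delta\big(w(\bar x_j)\cdot\bar z_j+|\bar z_j|^2\big).
\end{equation}

\subsection{Fast decay in the direction of \texorpdfstring{$E$}{E}}

The recurrence \eqref{eq:zrec} tends to preserve the direction of $z_j$, while \eqref{eq:clear} asks it to lie in a different half-space at each step. The next lemma says that these two demands are incompatible.

\begin{lem}\label{lem:linear}
Given $a>0$, there are $L\geq3N$ and $C>0$ with the following property. Let $c_j^\pm\in[a,\frac14]$, and let $w_j$ be labels such that each nonzero label occurs among any $2N+4$ consecutive ones. Then all $z_{-L},\dots,z_L\in E$ satisfy
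\[
\max_{|j|\leq L}|z_j|\leq C\max_{|j|<L}|z_j-c_j^-z_{j-1}-c_j^+z_{j+1}|+C\max_{-L\leq j<L}\big(-w_j\cdot(z_j+z_{j+1})\big)_+ .
\]
\end{lem}

\begin{proof}
By homogeneity and compactness, it suffices to show that for large $L$ the right side vanishes only at $z=0$. Suppose not. Normalize $|z_0|+|z_1|=1$ and let $L\to\infty$. We obtain a nonzero solution on $\Z$ of a recurrence $z_j=c_j^-z_{j-1}+c_j^+z_{j+1}$ with $w_j\cdot(z_j+z_{j+1})\geq0$ for all $j$.

Since $c_j^-+c_j^+\leq\frac12$, a bounded solution vanishes. So we may assume that $z_j$ is unbounded as $j\to+\infty$. On $j\geq0$, the scalar recurrence has a bounded solution $g$ with $g_0=1$, by contraction. The solution $f$ with $f_0=0$ and $f_1=1$ satisfies $f_{j+1}\geq3f_j$. Thus $z_j=f_jV+g_jz_0$ with $V\neq0$. Some label has negative inner product with $V$, and it occurs for arbitrarily large $j$. This is a contradiction.
\end{proof}

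\begin{prop}\label{prop:decay}
If $\delta$ is small, and then $\beta$ is small, there are $j_0$ and $C$ such that every visit satisfies one of the following.
\begin{enumerate}
\item All transitions of depth at least $j_0$ are returns.
\item There are transitions of depth at least $j_0$, all of them are crossings, and they satisfy $u_j\leq C\theta^{4\dep(j)}$.
\end{enumerate}
The bi-infinite visits of the second kind are exactly the trajectories of $\Lambda_\psi$.
\end{prop}

We call a visit of the second kind a \emph{crossing visit}.

\begin{proof}
\emph{Step 1: a rough bound.} At an inner collision, \eqref{eq:mirror} gives $|(p_j)_z|=O_\ep(|z_j|)$ and
\begin{equation}\label{eq:lawz}
\sigma_j=A((p_j)_x)+O_\ep(|z_j|^2),\qquad y_j=\beta B((p_j)_x)+O_\ep(|z_j|^2).
\end{equation}
So a crossing with inner ends has $u_j=O_\ep(\beta+|z_j|+|z_{j+1}|)$, and \eqref{eq:kick} bounds $(k_j)_z$. For a return that hits $G$ at $g$, property (G2) gives $|(k_j)_z|=O_\ep(\delta|g_z|)$, while \eqref{eq:path} gives $|g_z|=O(|z_j|+|z_{j+1}|+|(k_j)_z|)$. In both cases
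\[
|(k_j)_z|=O_\ep\big(\delta(\beta+|z_j|+|z_{j+1}|)\big).
\]
For small $\delta$, \eqref{eq:zrec} now yields $|z_j|\leq\frac12\max_{|i-j|\leq1}|z_i|+O_\ep(\beta)$ at depth at least $2$. Iterating, we see that $|z_j|$, $|y_j|$ and, for a crossing, $u_j$ are $O_\ep(\beta+2^{-\dep(j)})$.

\emph{Step 2: deep crossings follow the horseshoe.} Let $L$ be given by Lemma \ref{lem:linear} for $a=\ep K/7$. Consider a sequence of crossings for which $\beta\to0$ and the depth tends to infinity, and index each of them by $0$. By Step 1 and \eqref{eq:clear}, every limit point of $s_0$ lies in $\cU$. By \eqref{eq:mixed}, the adjacent transitions are eventually crossings, and the same argument applies to them, and so on. The kicks tend to zero by \eqref{eq:kick}. So every limit is a wire trajectory with all chords in $\cU$, and by \eqref{eq:isolated} its code is in $\cK\cup\bar\cK$.

Consequently, the following holds when $\beta$ is small and $j_0$ is large. If the $j$th transition is a crossing of depth at least $j_0$, then all transitions with $|i-j|\leq L+1$ are crossings with chords in $\cV$. They follow a word of $\cK$ or $\bar\cK$, and $w(\bar x_i)$ is the corresponding label. In particular, all transitions of depth at least $j_0$ are crossings.

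\emph{Step 3: contraction.} For such $j$ put
\[
U=\max_{|i-j|\leq L+1}u_i,\qquad\Xi=\max_{-L\leq i-j<L}|\xi_i|,\qquad W=\max_{|i-j|\leq L}|z_i| .
\]
For $|i-j|\leq L$, the bounds \eqref{eq:kick} show that $(p_i)_x$ differs by $O(U)$ from the jump of velocity of the broken line $x_{i-1},x_i,x_{i+1}$. By \eqref{eq:lawz}, Lemma \ref{lem:graph} applies with $e=O_\ep(U)$ and $e'=O_\ep(\beta U+U^2)$. Thus $\Xi=O_\ep((\beta+U)U)$.

Next we insert \eqref{eq:zrec}, \eqref{eq:kick} and \eqref{eq:clear} in Lemma \ref{lem:linear}, using $F(m(s))\leq0$. This gives
\[
W=O_\ep\big(\delta(W+\Xi)+\delta^{-1}\Xi+W^2\big).
\]
The implied constant does not depend on $\delta$. We fix $\delta$ so small that the term $\delta W$ can be absorbed. The term $W^2$ is absorbed by Step 1. Hence $W=O_\ep(\delta^{-1}\Xi)$, and
\[
u_j\leq\Xi+2W=O_\ep\big(\delta^{-1}(\beta+U)\big)\,U .
\]
By Step 1 we can fix $\beta$ so small and $j_0$ so large that $u_j\leq\theta^{4(L+1)}U$. Iterating this inequality proves the estimate in (2).

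In a bi-infinite crossing visit all $u_j$ vanish, and so do the kicks. So it is a $\beta$-trajectory, and its code is in $\cK\cup\bar\cK$ by Step 2. The midpoints of its chords are not interior to $G$, so $\psi$ vanishes at them.
\end{proof}

The parameters of the cluster are now fixed. From here on, $c$ and $C$ denote positive constants that may depend on them, but not on $\psi$.

\subsection{The set of exits}

The \emph{exit} of a finite visit is the pair formed by its last collision point, on any of the four bodies, and the outgoing velocity. The next proposition says, roughly, that the exits of long crossing visits have dimension at most $6$, whatever $d$ is.

\begin{prop}\label{prop:exits}
For all large $l$, the exits of the crossing visits with more than $5l$ mirror collisions can be covered by $C5^{5l}\theta^{-6l}$ sets of diameter at most $C\theta^l$.
\end{prop}

\begin{proof}
Number the last $5l+1$ mirror collisions $0,\dots,5l$. From collision $0$ to the exit there are at most $C5^{5l}$ itineraries. Consider two crossing visits with the same one, and put $D_j=|\D q_j|$ and $\bar D_j=D_{j-1}+D_j+D_{j+1}$.

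For $0<j<5l$, Lemma \ref{lem:path} gives $\D p_j=O(\bar D_j)$. By the same lemma and (G2), the differences of $\tau_j(k_j)_z$ and of $\tau'_j(k_j)_z$ are $O_\ep(\delta(D_j+D_{j+1}))$. The numerators in \eqref{eq:zexact} have size $O(\ep\sqrt K)+O_\ep(\delta)$. Since $\ep$ and $\delta$ were chosen after $K$, equations \eqref{eq:mirrorlip} and \eqref{eq:zexact} yield
\begin{equation}\label{eq:diff}
\D x_j=O(\ep\bar D_j),\qquad
\D z_j=\frac{\ep K}{S_i(p_j)}\Big(\frac{\D z_{j+1}-\D z_j}{T_j}-\frac{\D z_j-\D z_{j-1}}{T_{j-1}}\Big)+O(\ep\bar D_j).
\end{equation}
In particular $D_j\leq\frac\theta2(D_{j-1}+D_{j+1})$. As $D_0\leq1$, induction gives
\begin{equation}\label{eq:back}
D_j\leq\theta D_{j+1}+\theta^j\qquad(0\leq j<5l).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
D_{5l}\leq2|\D x_{5l}|+\theta^l .
\end{equation}
If not, then $|\D z_{5l}|\geq|\D x_{5l}|$ and $D_{5l}\geq\theta^l$. We show by downward induction that
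\[
|\D z_j|\geq|\D x_j|\quad\text{and}\quad D_j\geq\theta^{\,l+2(5l-j)}\qquad(4l\leq j\leq5l).
\]
Assume this for $j+1$, with $j\geq4l$. Then $\theta^{j-1}\leq\theta D_{j+1}$, so \eqref{eq:back} shows that $D_j$ and $D_{j-1}$ are at most $2\theta D_{j+1}$. Also $|\D z_{j+1}|\geq D_{j+1}/2$, $S_i\leq3$ and $T_j\leq2$. Hence \eqref{eq:diff} gives
\[
|\D z_j|\geq\ep K\Big(\frac1{12}-O(\theta)-O(1/K)\Big)D_{j+1}\geq\frac{\ep K}{20}D_{j+1},\qquad|\D x_j|=O(\ep D_{j+1}).
\]
Since $K$ is large and $\ep K/20\geq\theta^2$, the induction closes. In particular $|\D z_{4l}|\geq\theta^{3l}/2$. But collision $4l$ has depth $l$ in both visits, so Proposition \ref{prop:decay} gives $|\D z_{4l}|\leq C\theta^{4l}$. For large $l$ this is a contradiction, which proves \eqref{eq:claim}.

By \eqref{eq:back}, \eqref{eq:claim} and Lemma \ref{lem:path}, the positions and the incoming velocities at the last mirror differ by at most $C(|\D x_{5l}|+\theta^l)$. So do the outgoing velocities, because the unit normal of the mirror is Lipschitz. At most one collision remains, and it is with $G$. If it occurs after time $\tau$, then the exit is a Lipschitz function of the preceding position and velocity together with $\tau$. Thus the two exits differ by at most
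\[
C\big(|\D x_{5l}|+|\D\tau|+\theta^l\big).
\]
The pair $(x_{5l},\tau)$ ranges over a bounded subset of $\R^6$. We cut this set into cubes of side $\theta^l$.
\end{proof}

\section{A decomposition of orbit segments}\label{sec:dec}

In this section, we place the cluster in a finite horizon table, and use an integrated index to decompose the orbits that it does not trap.

\subsection{The table and the index \texorpdfstring{$\lambda$}{lambda}}

Take the balls of radius $1/2$ centered at the points given by Lemma \ref{lem:horizon}, and choose the origin outside of them. For $R\in\mathrm{SO}(d)$ and small $\rho>0$, add the image of the cluster under $\rho R$ together with its lattice translates. This defines a finite horizon Sinai table $Q(\psi,\rho,R)$ of class $C^r$. Constants are henceforth independent of $\psi$, $\rho$ and $R$.

A flight is \emph{short} if it joins two bodies of the same copy of the cluster, and \emph{long} otherwise. Every flight has length between $\rho/2$ and $H$, and long flights have length at least $c$. A visit now means a maximal string of collisions with a copy of the cluster, joined by short flights. For each scatterer, the next one belongs to a list of at most $J$ possibilities, which does not depend on $\psi,\rho,R$.

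\begin{defn}[The index]
For a collision $\omega$, let $\lambda(\omega)=1$ if the flight that starts at $\omega$ is long, and $\lambda(\omega)=0$ otherwise. Let $\lambda_n(\omega)$ be the sum of $\lambda$ over the $n$ consecutive collisions starting with $\omega$.
\end{defn}

\subsection{Uniform estimates under rotation}

From now on $q_j$ again runs over all collisions. The next lemma shows that the direction in which a trajectory leaves the cluster is almost determined by its future itinerary, and hardly depends on $R$.

\begin{lem}\label{lem:stable}
Consider trajectories of $Q(\psi,\rho,R)$ and of $Q(\psi,\rho,\tilde R)$ that hit the same lifted scatterers at collisions $0,\dots,n$, and suppose that flight $0$ is long. Let $M$ be the number of mirror collisions that are inner for the part of their visit lying in $[0,n]$. Then
\[
|\D v_0|\leq C\big(|\D q_0|+\sqrt\rho\,\|R-\tilde R\|+\theta^{M/2}\big).
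\]
Moreover, in a fixed table a bi-infinite itinerary determines the trajectory.
\end{lem}

\begin{proof}
Put $t=\|R-\tilde R\|$ and $B_j=\frac12(\D q_j+\D q_{j+1})\cdot\D v_j$. Then $|B_j|\leq C$, and by \eqref{eq:flight},
\begin{equation}\label{eq:B}
B_j=\D q_j\cdot\D v_j+\tfrac12\cE_j,\qquad B_{j-1}=\D q_j\cdot\D v_{j-1}-\tfrac12\cE_{j-1}.
\end{equation}
At a collision with the cluster write, after a lattice translation, $q_j=\rho R\hat q$ and $p_j=R\hat p$. Use $\tilde R$ in the same way for the second trajectory. Then
\[
\D q_j\cdot\D p_j\geq\rho\,\D\hat q\cdot\D\hat p-\rho t|\tilde p_j||\D\hat q|-C\rho t|\D p_j| .
\]
We apply \eqref{eq:convex} to the first term, and note that $\rho|\D p_j|^2\leq4(\cE_{j-1}+\cE_j)$. Absorbing the two negative terms and using \eqref{eq:B}, we get
\begin{equation}\label{eq:mono}
B_j-B_{j-1}+C\rho t^2\geq\tfrac14(\cE_{j-1}+\cE_j)+c\,|p_j|\,|\D q_j|^2/\rho .
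\end{equation}
At a collision with a ball, both adjacent flights are long, and \eqref{eq:mono} holds without the final division by $\rho$. In particular $B_{j-1}\leq B_j+C\rho t^2$ for all $0<j<n$.

By \eqref{eq:B}, $B_{j-1}\leq|\D q_j||\D v_{j-1}|$. If $|p_j|\geq c_1$, for a fixed $c_1>0$, this is at most a constant times the right side of \eqref{eq:mono}. So there is $\vartheta<1$, depending on $c_1$, with
\begin{equation}\label{eq:weak}
B_{j-1}\leq\vartheta B_j+C\rho t^2\qquad\text{if }|p_j|\geq c_1 .
\end{equation}
At an inner collision, \eqref{eq:mirrorlip} gives $|\D q_j|\leq O(\ep K)\rho|\D p_j|+C\rho t$. As $C_0$ is large, $B_{j-1}\leq\frac\theta4(\cE_{j-1}+\cE_j)+C\rho t^2$, and hence
\begin{equation}\label{eq:strong}
B_{j-1}\leq\theta\,(B_j)_++C\rho t^2 .
\end{equation}

For a suitable $c_1$, the collisions with $|p_j|\geq c_1$ occur with bounded gaps. Indeed, seven consecutive collisions of one visit include an inner one, at which $|p_j|\geq\frac12$. If a string of $n_1$ collisions contains no seven such collisions, then its length exceeds $H$, provided that $n_1$ is a large constant. If moreover all $|p_j|<c_1$, then its initial part stays within $Hn_1c_1$ of a segment of length $H$. For small $c_1$ it would enter a ball, which is impossible.

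We now iterate these inequalities for the positive parts of the $B_j$. By \eqref{eq:weak} the errors form a geometric series, so
\[
B_0\leq C\rho t^2+C\min(\theta^M,e^{-cn}).
\]
If flight $0$ is long, then $c|\D v_0|^2\leq\frac12\cE_0\leq B_0+|\D q_0||\D v_0|$. This proves the first assertion.

For the second, take $t=0$ and let $n\to\infty$ to see that $B_j\leq0$ for all $j$. Reversing time gives $B_j\geq0$. By \eqref{eq:mono}, the two trajectories have the same velocities and the same non-tangential collision points.
\end{proof}

\subsection{The choice of the rotation}

We can now show that the index, once integrated over a long enough window, detects every long crossing visit.

\begin{prop}\label{prop:rotation}
There are $\eta,\rho_0>0$ and $l_0$ with the following property. For all admissible $\psi$ and all $\rho<\rho_0$, there is a set $\mathcal R(\psi,\rho)\subset\mathrm{SO}(d)$ of Haar probability at least $3/4$ such that, for $R\in\mathcal R(\psi,\rho)$ and $l\geq l_0$,
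\[
\lambda_{6l}(\omega)\geq\eta l
\]
whenever $\omega$ is the last collision of a crossing visit with more than $5l$ mirror collisions.
\end{prop}

\begin{proof}
Choose $\eta\leq1/3$ with $J^\eta\leq(7/6)^6$, and fix a large $l$. We estimate the probability that the inequality fails for some $\omega$. We may assume that $\omega$ is collision $0$ and belongs to the copy of the cluster at the origin. Flight $0$ is long.

A short flight has at most three possible targets. So the number of itineraries of collisions $0,\dots,6l$ with fewer than $\eta l$ long flights is at most $4\cdot2^{6l}3^{6l}J^{\eta l}\leq4\cdot7^{6l}$. In such an itinerary the long flights split the collisions $1,\dots,6l$ into fewer than $\eta l$ strings. A string of $k$ collisions has at least $k/2-3$ inner ones, because $G$ is never hit twice in a row. Thus $M\geq3l-3\eta l\geq2l$.

Fix such an itinerary, one of the covering sets of Proposition \ref{prop:exits}, and a unit velocity $\hat v$ occurring in that set. Let $\mathcal B$ be the set of rotations for which some trajectory has this itinerary and has its exit, in the coordinates of the cluster, in this set. For $R,\tilde R\in\mathcal B$ we have $|\D q_0|\leq C\rho(\|R-\tilde R\|+\theta^l)$. So Lemma \ref{lem:stable} gives
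\begin{equation}\label{eq:transv}
|R\hat v-\tilde R\hat v|\leq C\theta^l+C\sqrt\rho\,\|R-\tilde R\| .
\end{equation}
The same holds on the closure of $\mathcal B$.

The map $R\mapsto R\hat v$ is a submersion onto $S^{d-1}$. Cover $\mathrm{SO}(d)$ by finitely many product charts, each foliated by $(d-1)$-dimensional slices on which $\|R-\tilde R\|\leq C|R\hat v-\tilde R\hat v|$. By homogeneity, the constants do not depend on $\hat v$. For small $\rho_0$, \eqref{eq:transv} shows that the closure of $\mathcal B$ meets each slice in a set of diameter at most $C\theta^l$. By Fubini's theorem it has probability at most $C\theta^{(d-1)l}$.

Summing over the itineraries and the covering sets, the probability of failure at level $l$ is at most
\[
C\big(5^5\,7^6\,\theta^{\,d-7}\big)^l\leq C2^{-l},
\]
since $d\geq8$ and $\theta\leq10^{-9}$. It remains to choose $l_0$ with $\sum_{l\geq l_0}C2^{-l}\leq1/4$.
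\end{proof}

\subsection{Good orbit segments}

A collision is \emph{idle} if both adjacent flights belong to returns, and \emph{active} otherwise. At an idle collision the next scatterer is the same as the previous one, so idle collisions create no new itineraries. Let $\nu_n(\omega)$ be the number of active collisions among the $n$ collisions starting with $\omega$.

\begin{defn}[Good segments]
For $\eta_0>0$, we put
\[
\cG(\eta_0)=\{(\omega,n):\ n\geq1,\ \lambda_n(\omega)\geq\eta_0\,\nu_n(\omega)\}.
\]
\end{defn}

\begin{prop}\label{prop:dec}
There is $\eta_0>0$ such that, for $\rho<\rho_0$ and $R\in\mathcal R(\psi,\rho)$, every forward half of an orbit all of whose visits are finite is a concatenation of segments in $\cG(\eta_0)$.
\end{prop}

\begin{proof}
It suffices to find a good segment starting at any collision $\omega$ of the orbit. If $\omega$ is a collision with a ball, we take $n=1$.

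Suppose that $\omega$ belongs to a visit that is not a crossing visit, or to a visit with at most $5l_0$ mirror collisions. By Proposition \ref{prop:decay}, this visit has at most $C$ active collisions. We take the rest of the visit together with the long flight that follows it.

Otherwise $\omega$ belongs to a crossing visit whose number of mirror collisions lies in $(5l,5l+5]$, for some $l\geq l_0$. We take the rest of the visit together with the next $6l$ flights. This segment has at most $Cl$ collisions, and by Proposition \ref{prop:rotation} it has at least $\eta l$ long flights.
\end{proof}

\section{Entropy gap and the proof of Theorem A}\label{sec:A}

We now turn the decomposition into an entropy estimate.

\begin{prop}\label{prop:gap}
There is $C_1$ such that, for admissible $\psi$, small $\rho$ and $R\in\mathcal R(\psi,\rho)$, every ergodic measure $\mu$ of the flow on $Q(\psi,\rho,R)$ with $\mu(\Lambda_\psi)=0$ satisfies
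\begin{equation}\label{eq:freq}
\eta_0\int\nu_1\,d\hat\mu\leq\int\lambda\,d\hat\mu
\end{equation}
and $h_\mu\leq C_1\log(1/\rho)$.
\end{prop}

\begin{proof}
Put $a=\int\nu_1\,d\hat\mu$ and $f=\int\lambda\,d\hat\mu$. If $f=0$, then almost every orbit is a bi-infinite visit. By Proposition \ref{prop:decay} it consists of returns, so $a=0$. If $f>0$, then almost every orbit has only finite visits. In that case \eqref{eq:freq} follows from Proposition \ref{prop:dec} and Birkhoff's theorem.

Partition the collision space according to the pair formed by the current and the next scatterer, modulo the lattice. This finite partition is generating, by Lemma \ref{lem:stable}. Given the previous pair, the next scatterer is the previous one outside a set of measure at most $a$, and there are always at most $J$ possibilities. Therefore
\[
h_{\hat\mu}\leq-a\log a-(1-a)\log(1-a)+a\log J\leq a\log(eJ/a).
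\]
On the other hand, $\int\tau\,d\hat\mu\geq c(\rho+f)\geq c'(\rho+a)$ by \eqref{eq:freq}. Considering separately $a\leq\rho$ and $a>\rho$, we conclude that
\[
h_\mu\leq C\,\frac{a\log(eJ/a)}{\rho+a}\leq C_1\log(1/\rho).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\psi$ is admissible and that $\Lambda_\psi^+$ has entropy $h_\psi>0$ in the unscaled cluster. In $Q=Q(\psi,\rho,R)$ it has entropy $h_\psi/\rho$. Given $\alpha\in(0,1)$, choose $\rho$ so small that
\begin{equation}\label{eq:rho}
C_1\log(1/\rho)\leq\alpha\,h_\psi/\rho ,
\end{equation}
and choose $R\in\mathcal R(\psi,\rho)$. By Proposition \ref{prop:gap} and the ergodic decomposition, $\htop(Q)=h_\psi/\rho$, and the measures of maximal entropy of the billiard flow are exactly those of $\Lambda_\psi$.

For the first table we take $\psi=0$. Then $\Lambda_\psi$ is the disjoint union of $\Lambda^+$ and its time reversal. They have the same positive entropy, and each has a unique measure of maximal entropy. So there are exactly two ergodic ones.

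For the second table, Lemma \ref{lem:many} gives a compact invariant set $\Lambda'\subset\Lambda^+$ of positive entropy with uncountably many ergodic measures of maximal entropy. The midpoints of its chords form a compact set. Choose an admissible $\psi$ that vanishes exactly on this set. A trajectory of $\Lambda^+$ is determined by the midpoint of any one of its chords, because this midpoint determines $s$ and hence $c(s,\Phi(s))$. So $\Lambda_\psi^+=\Lambda'$.
\end{proof}

\section{Properties of the measures and the proof of Theorem B}\label{sec:B}

We keep the notation of the preceding proof and take $\Lambda=\Lambda_\psi\subset\Sing$. Two statements remain to be checked.

\subsection{Regular measures stay away from \texorpdfstring{$\Lambda$}{Lambda}}

\begin{prop}\label{prop:isolated}
For small $\rho$, no invariant measure carried by $\Lambda$ is a weak$^*$ limit of invariant measures carried by $\Reg$.
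\end{prop}

\begin{proof}
Let $V$ be the open set of vectors based at distance less than $\rho/10$ from one of the three points $-\rho Ra_i/2$. Every invariant measure on $\Lambda$ gives $V$ mass at least $1/20$.

Returns do not meet $V$, and any flight spends time at most $C\rho$ in it. So for an ergodic $\mu$ with $\mu(\Lambda)=0$, inequality \eqref{eq:freq} and the bound $\int\tau\,d\hat\mu\geq c\int\lambda\,d\hat\mu$ give
\[
\mu(V)\leq C\rho\,\frac{\int\nu_1\,d\hat\mu}{\int\tau\,d\hat\mu}\leq C'\rho .
\]
This bound passes to all invariant measures carried by $\Reg$. Since $V$ is open, it also passes to their weak$^*$ limits.
\end{proof}

\subsection{Regular closed orbits}

\begin{prop}\label{prop:closed}
The number of closed orbits outside $\Lambda$ of length at most $t$ has exponential growth rate at most $C\log(1/\rho)$.
\end{prop}

\begin{proof}
Such an orbit has $n\leq2t/\rho$ collisions and at most $Ct$ long flights in one period. By \eqref{eq:freq}, applied to its invariant measure, at most $C_2t$ of the collisions are active. By Lemma \ref{lem:stable}, the orbit is determined by $n$, the first two scatterers, the positions of the active collisions, and the scatterer that follows each of them. For small $\rho$ and large $t$, the number of choices is at most
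\[
C\,\frac t\rho\sum_{k\leq C_2t}\binom{\lfloor2t/\rho\rfloor}{k}J^k\leq C\,\frac t\rho\Big(\frac{2eJ}{C_2\rho}\Big)^{C_2t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $\alpha<1$. Assertion (1) follows from the proof of Theorem A and Proposition \ref{prop:isolated}. Assertion (2) follows from Proposition \ref{prop:gap} and \eqref{eq:rho}. Assertion (3) follows from Proposition \ref{prop:closed}, if $\rho$ was chosen small enough.
\end{proof}

\section{The proof of Theorem C and examples}\label{sec:C}

In this section, we show that an arbitrarily small enlargement of $G$ destroys almost all of the entropy.

\begin{proof}[Proof of Theorem C]
We may assume $\alpha<1$. Fix a small $\rho$ that satisfies \eqref{eq:rho} for $\psi=0$. For large $k$ the constant function $\psi_k=1/k$ is admissible, and $\Lambda_{\psi_k}$ is empty.

Each set $\mathcal R(\psi_k,\rho)$ has probability at least $3/4$. So the set of rotations belonging to infinitely many of them also has probability at least $3/4$, and it meets $\mathcal R(0,\rho)$. Choose $R$ in the intersection, and pass to the corresponding subsequence. Put $Q=Q(0,\rho,R)$ and $Q_k=Q(\psi_k,\rho,R)$.

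The hypersurfaces $\partial G_{\psi_k}$ and $\partial G_0$ are regular level sets of one $C^r$ function, so $Q_k\to Q$ in the $C^r$ topology. By Proposition \ref{prop:gap},
\[
\htop(Q_k)\leq C_1\log(1/\rho)\leq\alpha\,\htop(Q).\qedhere
\]
\end{proof}

Finite covers provide further examples.

\begin{cor}
For $d\geq8$, $3\leq r<\infty$ and $k\geq1$, there is a $d$-dimensional finite horizon Sinai table of class $C^r$ whose flow has exactly $2k$ ergodic measures of maximal entropy.
\end{cor}

\begin{proof}
Lift the first table of Theorem A to a $k$-fold covering torus. The projection of the flows is finite-to-one, so it preserves the entropy of invariant measures. The preimage of $\Lambda$ consists of $k$ disjoint copies of $\Lambda$.
\end{proof}

\begin{rem}
The examples rely on exact tangencies along a Cantor set of chords. They do not contradict uniqueness for typical tables.
\end{rem}

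\end{document}
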